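\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[3D finite depth capillary waves]{Global regularity for the 3D finite depth capillary water waves via the linearized equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's theorem on global regularity and sharp decay for small $3D$ capillary waves over a flat bottom, with the same hypotheses and the same estimate. A single estimate for the linearized equation controls both the energy and the weighted norms, and the dilation vector field is applied only once.

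We also show that the solution scatters after an explicit phase correction, which depends only on the initial height. The correction can be dropped if the Fourier transform of the initial height is bounded near the origin. An example shows that it cannot be dropped in general.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The set-up of the problem and previous results}
Consider an irrotational incompressible fluid in $\{-1\le y\le h(t,x)\}$, $x\in\R^2$, with surface tension $1$ and no gravity. Let $\psi$ be the trace of the velocity potential on the surface, and let $G(h)$ be the Dirichlet--Neumann operator. The equations are
\begin{equation}\label{ww}
\p_th=G(h)\psi,\qquad
\p_t\psi=H(h)-\frac12|\nabla\psi|^2+\frac{(G(h)\psi+\nabla h\cdot\nabla\psi)^2}{2(1+|\nabla h|^2)},
\end{equation}
where $H(h)=\nabla\cdot(\nabla h/\sqrt{1+|\nabla h|^2})$. They conserve the energy $\int\frac12\psi G(h)\psi+\sqrt{1+|\nabla h|^2}-1$.

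\smallskip
\noindent$\bullet$ \emph{Local existence.} We use the following result of Alazard--Burq--Zuily \cite{ABZ}, in which gravity is only a lower order term. If $s>3$ and $\inf(1+h_0)>0$, then data in $H^{s+1/2}\times H^s$ have a unique local solution, continuous in that space. The solution can be continued as long as this norm and $\sup(1+h)^{-1}$ stay bounded, and it retains any additional Sobolev regularity of the data; see also \cite{PN}.

\smallskip
\noindent$\bullet$ \emph{Long time behavior.} In infinite depth, small $3D$ solutions are global for gravity waves \cite{GMS1,Wu}, capillary waves \cite{GMS2} and gravity-capillary waves \cite{DIPP}. For gravity waves, Ifrim--Pineau--Tataru \cite{IPT} recently removed the localization of the data. Over a flat bottom, Wang treated gravity waves in \cite{W2} and the system \eqref{ww} in \cite{W}. We know of no other proof of the latter result. For the related $2D$ quadratic Schr\"odinger equations, see \cite{GMS3,Liu}.

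\subsection{Main difficulties}
Put
\[
\Lambda(\xi)=|\xi|^{3/2}\sqrt{\tanh|\xi|},\qquad
\tilde\Lambda(\xi)=\sqrt{\frac{|\xi|}{\tanh|\xi|}},\qquad
c(\xi)=\frac{\tilde\Lambda(\xi)|\xi|^2}{2\cosh^2|\xi|}.
\]
These symbols are smooth. The unknown $u=\tilde\Lambda h+i\psi$ solves
\begin{equation}\label{eq}
\p_tu=\F(u):=-i\Lambda u+\N(u),
\end{equation}
and its profile is $f=e^{it\Lambda}u$. The equation is quasilinear, has quadratic resonances, and has no scaling symmetry. Moreover, $\N$ contains the term $-ih\,c(D)u$, in which $h$ carries no derivative, while $h$ decays only like $t^{-1/2}$.

\subsection{Main result}
Let $\Omega=x^\perp\cdot\nabla$, $L=x\cdot\nabla+2$, and
\[
\Theta(t,\xi)=c(\xi)\int_0^th_0(s\nabla\Lambda(\xi))\,ds .
\]

\begin{theorem}\label{main}
Let $N_0=2000$, $\alpha=1/10$ and $\delta\in(0,10^{-9}]$. Suppose that
\begin{equation}\label{data}
\begin{split}
\|(h_0,\psi_0)\|_{H^{N_0+1/2}}&+\sum_{\Gamma\in\{L,\Omega\}}\|\Gamma(h_0,\psi_0)\|_{H^{10+1/2}}\\
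&+\sum_{\Gamma^1,\Gamma^2\in\{L,\Omega\}}\|\Gamma^1\Gamma^2(h_0,\psi_0)\|_{H^{1/2}}\le\epsilon_0,
\end{split}
\end{equation}
with $\epsilon_0$ sufficiently small. Then \eqref{ww} has a unique global solution, and for all $t\ge0$,
\begin{equation}\label{final}
(1+t)^{-\delta}\|(\tilde\Lambda h,\psi)\|_{H^{N_0}}
+(1+t)\sum_{k\in\mathbb Z}2^{(1+\alpha)k+6k_+}\|P_{2^k}(h,\psi)\|_{L^\infty}\lesssim\epsilon_0 .
\end{equation}
As $t\to\infty$, $e^{i\Theta(t,D)}f(t)$ converges in $\dot H^s$ for $\alpha\le s\le100$.

If $\int_0^\infty h_0(r\omega)\,dr$ converges for almost every $\omega\in\mathbb S^1$, then $f(t)$ itself converges in these spaces, so the solution scatters to a linear solution. This is the case if $\widehat{h_0}$ is bounded near $0$.
\end{theorem}

\begin{proposition}\label{example}
Let $\psi_0=0$ and $h_0=a\jb x^{-1}/\log(2+|x|^2)$ with $a>0$ small. Then \eqref{data} holds, but $\hat f(t)$ has no limit in $L^2_{\rm loc}(\R^2\setminus\{0\})$.
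\end{proposition}

\begin{remark}
The hypothesis \eqref{data} and the estimate \eqref{final} are those of \cite{W}, which we cite in its arXiv version. Linear scattering is asserted there under \eqref{data} alone. By Proposition \ref{example}, that assertion needs an additional hypothesis. Indeed, the lemma on $\hat h$ in \cite[\S5.2]{W} starts from an $L^\infty$ bound on the Fourier transform of the data, which \eqref{data} does not imply. With that bound, Theorem \ref{main} gives linear scattering.
\end{remark}

\subsection{Main ideas of the proof}
The proof in \cite{W} paralinearizes and symmetrizes the system, changes the unknown up to quartic order, and propagates both an atomic norm and all second order weights. We propagate only
\[
\|u\|_{H^{N_0}}+\|x\cdot\nabla f\|_{H^{19/2}}+\|\Omega^2u\|_{L^2},
\]
and we let all three terms grow slowly.

\subsubsection{Energy and weighted estimates}
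The natural energy of the linearized equation sees $h$ only through its derivatives. We apply the resulting estimate to three functions: $\p_t^{1333}u$, a corrected version of $x\cdot\nabla u$, and $\Omega^2u$. No paradifferential calculus is needed.

\subsubsection{The dispersion estimate}
The norm above already gives decay, up to a small power of $t$. This loss has to be removed only for frequencies in $[t^{-\gamma_1},t^{\gamma_1}]$, with $\gamma_1$ as small as we like, and there crude multiplier bounds suffice. Away from the origin we use a bound on $\hat f$. Near the origin we show that the nonlinearity produces almost no incoming waves.

\subsubsection{Earlier ideas}
From \cite{W} we take the $1+\alpha$ derivative decay norm, the use of the divergence form of $\p_th$ at low frequency, and the observation that the dilation derivative of a high-low phase is a multiple of the phase up to second order. The fixed point formulation of $G(h)$ follows \cite{AD,W2}.

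Treating vector fields as normal form corrected solutions of the linearized equation follows \cite{HIT,IT}. Time derivatives are used for energy estimates with surface tension in \cite{RT,La}. Our $L^2$ energy is a geometric mean of forms, as in \cite{PW}, and the telescoping argument is Meyer's \cite{Me}. Normal forms and space-time resonances come from \cite{Sh,GMS1}. The combination of a bound on $\hat f$ with growing weighted norms comes from \cite{HN,KP}. The phase $\Theta$ and the incoming cutoff are modeled on \cite{Do,En}.

\subsection{The outline of this paper}
Section \ref{s2} collects the tools, and Section \ref{s3} proves the energy estimates. Section \ref{s4} states the bootstrap assumption. Section \ref{s5} deduces sharp decay from it, and Section \ref{s6} improves it. Section \ref{s7} concludes.

\section{Preliminary}\label{s2}
We shift time so that the data are given at $t=1$. We write $r=|x|$, $\|\cdot\|_p$ for the $L^p$ norm, and $g_\lambda=P_\lambda g$ for the piece of $g$ at dyadic frequency $\lambda$. The operator $\tilde P_\lambda$ is a fattened $P_\lambda$. Our bounds for $g_\lambda$ hold equally for $m(D/\lambda)g_\lambda$ with $m$ smooth, and we use this without comment. The radial cutoff $\chi$ equals $1$ on the unit ball and vanishes outside its double.

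Put $u^+=u$ and $u^-=\bar u$. The multiplier $T_m(u,u)$ acts on $u^{\iota_1},u^{\iota_2}$ at frequencies $\xi_1,\xi_2$, and a sum over the signs is understood. It obeys H\"older's inequality with constant $\|\check m\|_1$. Its output frequency is $\xi=\xi_1+\xi_2$, and its phase is
\[
\Phi=\Lambda(\xi)-\iota_1\Lambda(\xi_1)-\iota_2\Lambda(\xi_2).
\]
We set $\zeta_j=\iota_j\xi_j$, and use the same notation for trilinear multipliers. Finally, $J=x-t\nabla\Lambda(D)$, so that $Ju=e^{-it\Lambda}(xf)$.

\subsection{The nonlinearity}
Let $\varpi$ be a weight with $\varpi(x)\lesssim\jb{x-y}\varpi(y)$. Let $w(\mu)=\mu^\sigma(1+\mu/\lambda)^m$, where $\sigma>0$, $m\ge0$, $\lambda\ge1$. Define
\[
\|g\|_{w,p,a}=w(1)\|\varpi^aP_{\le1}g\|_p+\sum_{\mu>1}w(\mu)\|\varpi^ag_\mu\|_p .
\]
A series $\sum M_n$ of translation invariant $n$-linear operators is \emph{admissible} if, uniformly in $\lambda$,
\[
\|M_n(g_1,\dots,g_n)\|_{w,p,a}\le C^n\prod_j\|g_j\|_{w,p_j,a_j},\qquad \frac1p=\sum\frac1{p_j},\quad a=\sum a_j,
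\]
where $C$ may depend on $\sigma$, $m$ and $\sum|a_j|$. Products and smooth multipliers of order zero are admissible, by Littlewood--Paley decomposition.

\begin{lemma}\label{DN}
For small $h$, $G(h)\psi$ is an admissible series in $(h,\nabla h,\nabla\psi)$, linear in $\nabla\psi$. It is also the divergence of such a series.
\end{lemma}
\begin{proof}
Flatten the domain by $y=z+(1+z)h$, $-1\le z\le0$. The potential solves $\nabla_{x,z}\cdot\mathbf a\nabla_{x,z}\varphi=0$, where
\[
\mathbf a=\begin{pmatrix}(1+h)I&-(1+z)\nabla h\\-(1+z)\nabla h^T&\dfrac{1+(1+z)^2|\nabla h|^2}{1+h}\end{pmatrix}.
\]
Also,
\[
G(h)\psi=(\mathbf a\nabla_{x,z}\varphi)_z\big|_{z=0}=-\nabla\cdot\int_{-1}^0(\mathbf a\nabla_{x,z}\varphi)_x\,dz .
\]
The Green function of the flat strip is
\[
\frac{\cosh(|\xi|(1+\min\{z,z'\}))\,\sinh(-|\xi|\max\{z,z'\})}{|\xi|\cosh|\xi|},
\]
which is smooth in $\xi$. It gives $\nabla_{x,z}\varphi=E\nabla\psi+S((\mathbf a-I)\nabla_{x,z}\varphi)$. Here $E(z,D)$ is a multiplier of order zero, and
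\[
SF=-(0,F_z)+\int_{-1}^0k(z,z',D)F(z')\,dz',\qquad|\p_\xi^jk|\lesssim\jb\xi^{1-|j|}e^{-|\xi||z-z'|/2}.
\]
Thus $E$ and $S$ are bounded in the norms above, with $\sup_z$ taken inside the dyadic sum. The Neumann series proves the lemma.
\end{proof}

We record three consequences for $\N=\sum_{n\ge2}\N_n$.

\smallskip
(N1) \emph{$\N$ has order $3/2$.} That is, $\N(u)=\tilde\Lambda M(\jb Du)+\nabla\cdot M'(\jb D^{1/2}u)$ with $M,M'$ admissible.

\smallskip
(N2) \emph{$\N$ contains two derivatives.} By the divergence form and the Leibniz rule, each term of $\N_n$ is an admissible operator, with at most five more derivatives, applied to $(\nabla^2u,u,\dots,u)$ or to $(\nabla u,\nabla u,u,\dots,u)$. In the second case we decompose the first two inputs dyadically and use $\nu\mu\le\mu^2$ for $\nu\le\mu$. Both cases then obey the same estimates, and we say that they are \emph{of type $\nabla^2u\cdot u^{n-1}$}. The terms of
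\[
\tilde\N:=x\cdot\nabla\N(u)-\N'(u)(x\cdot\nabla u)
\]
have the same types. Indeed, commuting with $x\cdot\nabla$ replaces one multiplier $m$ at a time by $-\xi\cdot\nabla m$.

\smallskip
(N3) \emph{The symbols of $\N_2$ and $\N_3$ are smooth}, and all their derivatives grow at most like the fourth power of the frequencies. With $G_0=|D|\tanh|D|$, the quadratic part of $G(h)\psi$ is $-\nabla\cdot(h\nabla\psi)-G_0(hG_0\psi)$. Taylor's formula at zero frequency therefore gives
\begin{equation}\label{quad}
\N_2=2h\,c(D)\psi+Q(\nabla u,\nabla u),\qquad 2h\,c(D)\psi=-ih\,c(D)u+ih\,c(D)\bar u,
\end{equation}
where $Q$ has a symbol of the same kind. We write $\N_2=T_q(u,u)$ with $q$ symmetric. Then $q(\xi_1,0)=-\frac i4c(\xi_1)$ when $\iota_1=+$.

\subsection{Analysis of the phases}
As a function of $\varrho=|\xi|$, the symbol $\Lambda$ satisfies
\[
\kappa:=\frac{\varrho\Lambda'}{\Lambda}=\frac32+\frac{\varrho}{\sinh2\varrho},\qquad
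\frac{\varrho^2\Lambda''}{\Lambda}=\kappa(\kappa-1)+\varrho\kappa'\ge\frac34-\frac{2\varrho^2}{\sinh2\varrho}\ge\frac18 .
\]
Hence $\nabla^2\Lambda\sim\jb\xi^{-1/2}I$. Stationary phase and the $TT^*$ argument give
\begin{equation}\label{lin}
\|e^{-it\Lambda}g_\lambda\|_\infty\lesssim|t|^{-1}\jb\lambda^{1/2}\|g\|_1,\qquad
\|e^{-it\Lambda}g\|_{L^4_tL^\infty_x}\lesssim\|g\|_{H^1}.
\end{equation}

\begin{lemma}\label{phase}
Let $a\ge b\ge d$ be the lengths of $\xi,\xi_1,\xi_2$ in decreasing order.
\begin{enumerate}
\item[(i)] $\jb a^{1/2}|\Phi|+|\xi_1\wedge\xi_2|\gtrsim ad$.
\item[(ii)] If the angle between $\xi$ and $\zeta_j$ is at least $2\pi/3$, then $|\Phi|\ge\min\{\Lambda(\xi),\Lambda(\xi_j)\}$.
\item[(iii)] $|\nabla_{\xi_1}\Phi|+|\nabla_{\xi_2}\Phi|\gtrsim|\nabla\Lambda(\xi)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $e=b+d-a$. If $e\gtrsim d$, Heron's formula gives $|\xi_1\wedge\xi_2|\gtrsim ad$. If $e\ll d$, then
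\[
|\Phi|\ge\Lambda(a)-\Lambda(b)-\Lambda(d)=\int_0^b\!\!\int_0^d\Lambda''(x+y)\,dx\,dy-O(e\Lambda'(a))\gtrsim ad\jb a^{-1/2}.
\]

(ii) The remaining frequency is $\xi-\iota_j\zeta_j$. Its length is at least $\max\{|\xi|,|\xi_j|\}$ if $\iota_j=+$, and at most this number if $\iota_j=-$. Now use that $\Lambda$ is increasing.

(iii) We have $\nabla_{\xi_j}\Phi=\nabla\Lambda(\xi)-\nabla\Lambda(\zeta_j)$. If both gradients were much smaller than $|\nabla\Lambda(\xi)|$, then $|\zeta_j-\xi|\le|\xi|/10$ for $j=1,2$. This contradicts $\xi=\iota_1\zeta_1+\iota_2\zeta_2$.
\end{proof}

\subsection{Localization of waves}
Put $\ell=t\Lambda'(\lambda)$. The \emph{cone} of the frequency $\lambda$ is $\mathcal C_\lambda=\{\ell/C\le r\le C\ell\}$, where $C$ is a large constant.

\begin{lemma}\label{KS}
Let $v$ have frequency $\sim\lambda$, and put $\|v\|_*=\|v\|_2+\lambda\|Jv\|_2$. Then
\begin{equation}\label{off}
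\lambda\|(r+\ell)v\|_{L^2(\R^2\setminus\mathcal C_\lambda)}+\|(r+\ell)v\|_{L^\infty(\R^2\setminus\mathcal C_\lambda)}\lesssim\|v\|_* .
\end{equation}
At every point with $r\ge1/\lambda$,
\begin{equation}\label{ang}
|v(x)|\lesssim\big(r(r+\ell)\big)^{-1/2}\,\|v\|_*^{1/2}\,\|v\|_{L^2(|y|\sim r)}^{1/4}\,\|\jb\Omega^2v\|_2^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $a(x,\xi)$ is supported in $|\xi|\sim\lambda$ and that $|\p_\xi^ja|\lesssim\lambda^{-|j|}$. Schur's test shows that $a(x,D)$ is bounded on $L^2$, and
\[
a(x,D)\cdot Jv=\big(a\cdot(x-t\nabla\Lambda)\big)(x,D)v+O_{L^2}(\lambda^{-1}\|v\|_2).
\]
Off the cone, take $a=(r+\ell)(x-t\nabla\Lambda)/|x-t\nabla\Lambda|^2$, cut off in $\xi$. This gives the $L^2$ part of \eqref{off}. The $L^\infty$ part follows from Sobolev's inequality on balls of radius $1/\lambda$, or from Bernstein's inequality if $\lambda(r+\ell)\lesssim1$.

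On the cone, define the radial vector $\xi_*(x)$ by $t\nabla\Lambda(\xi_*)=x$. By convexity, $\xi-\xi_*=\lambda\ell^{-1}a\cdot(x-t\nabla\Lambda)$ for a matrix symbol $a$ as above. Consequently, on each dyadic annulus $A$ of radius $r\ge1/\lambda$,
\[
\|(\p_r-i|\xi_*|)v\|_{L^2(A)}+r^{-1}\|v\|_{L^2(A)}\lesssim(r+\ell)^{-1}\|v\|_*,
\]
where $\xi_*$ is replaced by $0$ off the cone. Let $v^{(n)}$ be the part of $v$ with dyadic angular frequency $n$. Bernstein's inequality on the circle and Sobolev's inequality in $r$ give
\[
|v^{(n)}(x)|^2\lesssim\frac nr\,\|v^{(n)}\|_{L^2(A)}\,\frac{\|v\|_*}{r+\ell}.
\]
Sum over $n$, using $\|v^{(n)}\|_{L^2(A)}\lesssim\min\{\|v\|_{L^2(A)},\,n^{-2}\|\jb\Omega^2v\|_2\}$.
\end{proof}

The last step also shows that a function $g$ supported in $|\xi|\sim\lambda$ satisfies
\begin{equation}\label{sob}
\|g\|_\infty\lesssim\lambda^{-1}(\|g\|_2+\lambda\|\nabla g\|_2)^{1/2}\|g\|_2^{1/4}\|\jb\Omega^2g\|_2^{1/4}.
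\end{equation}

\section{The energy estimate}\label{s3}
Let $u$ be a smooth solution on $[1,T_*]$, and let $\epsilon$ be small. Define
\[
\D(t)=1+\frac t\epsilon\sum_\lambda\lambda^{11/10}\jb\lambda^{100}\|u_\lambda(t)\|_\infty,\qquad\theta=\frac{\epsilon\D}t .
\]
In this section we assume that, for all $t$ and $T$,
\begin{equation}\label{dec}
t^{2/5}\|u\|_{W^{70,\infty}}+t^{3/5}\|\nabla u\|_{W^{5,\infty}}\lesssim\epsilon,\qquad\int_{[T,2T]\cap[1,T_*]}\D^2\,dt\lesssim T .
\end{equation}
Thus $\exp(C\int_s^t\theta)\lesssim(t/s)^{C'\epsilon}$. By (N2),
\begin{equation}\label{N0}
\|\p_tu\|_{W^{60,\infty}}\lesssim\theta,\qquad\|\N\|_{H^{60}}\lesssim\theta\|u\|_{H^{65}}.
\end{equation}

\subsection{The linearized equation}
Let $\LL=\p_t-\F'(u)$.

\begin{proposition}\label{linest}
For $\sigma\in\{0,1/2,19/2\}$,
\[
\|v(t)\|_{H^\sigma}\lesssim t^{C\epsilon}\|v(1)\|_{H^\sigma}+\int_1^t(t/s)^{C\epsilon}\|\LL v(s)\|_{H^\sigma}\,ds .
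\]
\end{proposition}
\begin{proof}
By Duhamel's formula it suffices to bound the propagator, so let $\LL v=0$. Put
\[
B=\frac{G(h)\psi+\nabla h\cdot\nabla\psi}{1+|\nabla h|^2},\qquad V=\nabla\psi-B\nabla h,\qquad v=\tilde\Lambda\zeta+i(\omega+B\zeta).
\]
The shape derivative formula \cite[Theorem 3.21]{La} reads $dG(h)[\zeta]\psi=-G(B\zeta)-\nabla\cdot(V\zeta)$, where $G=G(h)$. It turns $\LL v=0$ into
\begin{equation}\label{good}
\p_t\zeta+\nabla\cdot(V\zeta)=G\omega,\qquad\p_t\omega+V\cdot\nabla\omega+a\zeta=-A\zeta .
\end{equation}
Here $a=\p_tB+V\cdot\nabla B$, and $A=-dH(h)$ is symmetric and in divergence form, with coefficient matrix $I+O(|\nabla h|^2)$. By \eqref{dec} and \eqref{N0},
\[
\|(\nabla V,\p_th,a)\|_{W^{1,\infty}}+\|V\|_{W^{1,\infty}}\|h\|_{W^{2,\infty}}+\|\nabla h\|_{W^{1,\infty}}^2\lesssim\theta .
\]
Put $X=\|\zeta\|_{H^1}^2+\|\omega\|_{H^{1/2}}^2\sim\|v\|_{H^{1/2}}^2$.

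\emph{Step 1: the natural energy.} Let $E_1=\jb{A\zeta,\zeta}+\jb{G\omega,\omega}$. The form $\jb{G\omega,\omega}$ is the minimum of $\int\mathbf a\nabla\varphi\cdot\nabla\varphi$ over extensions $\varphi$ of $\omega$ to the strip. Hence, in the sense of forms,
\begin{equation}\label{forms}
|G-G_0|\lesssim\|h\|_{W^{1,\infty}}G_0,\qquad|\p_tG|\lesssim\theta G .
\end{equation}
For the minimizer $\varphi$, an integration by parts in $x$ gives
\[
\jb{G\omega,V\cdot\nabla\omega}=\int\mathbf a\nabla\varphi\cdot\nabla(V\cdot\nabla_x\varphi)=O(\theta X).
\]
Similarly $\jb{A\zeta,\nabla\cdot(V\zeta)}=O(\theta X)$. The terms containing $a$ or $\p_tA$ are also $O(\theta X)$, and the terms $\pm\jb{A\zeta,G\omega}$ cancel. Thus $|E_1'|\lesssim\theta X$.

\emph{Step 2: the low frequencies.} Let $\Gamma=|D|G|D|$ and $m(x)=\int_0^1(y^2+x)^{-1}dy$. Define
\[
M_1=|D|m(\Gamma)|D|,\qquad M_2=|D|^{-1}\Gamma m(\Gamma)|D|^{-1},\qquad E_0=\jb{M_1\zeta,\zeta}+\jb{M_2\omega,\omega}.
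\]
When $h=0$, these operators are the smooth multipliers
\[
M_1^0=\tilde\Lambda\arctan(1/\Lambda)\sim\jb\xi^{-1},\qquad M_2^0=\tilde\Lambda^{-1}\arctan(1/\Lambda)\sim\jb\xi^{-2}.
\]
The functions $-(y^2+x)^{-1}$ and $x(y^2+x)^{-1}$ are operator monotone in $x$. So \eqref{forms} implies
\[
|M_j-M_j^0|\lesssim\|h\|_{W^{1,\infty}}M_j^0,\qquad|\p_tM_j|\lesssim\theta M_j .
\]
In particular $E_0+E_1\sim X$.

In $E_0'$ the main terms cancel, because $\jb{M_1\zeta,G\omega}=-\jb{M_2\omega,\Delta\zeta}$. The terms containing $a$ or $A+\Delta$ are $O(\theta X)$. In the transport terms we may replace $M_j$ by $M_j^0$, at the cost $\|h\|_{W^{1,\infty}}\|V\|_{W^{1,\infty}}X\lesssim\theta X$. What is left involves only $\nabla\cdot V$ and $[M_j^0,V\cdot\nabla]$, which are $O(\|\nabla V\|_\infty)$ on $L^2$. Thus $|E_0'|\lesssim\theta X$. This proves the case $\sigma=1/2$, in both directions of time.

\emph{Step 3: the other exponents.} For two solutions of \eqref{good}, the integral $\int(\zeta\omega'-\omega\zeta')$ is conserved. By duality the propagator has the same bound on $H^{-1/2}\times H^{-1}$. Interpolation gives the case $\sigma=0$.

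Finally, let $\mathcal A=\F'(u)$. By (N1), $\|\mathcal A^6v\|_{H^{1/2}}+\|v\|_{H^{1/2}}\sim\|v\|_{H^{19/2}}$. Also $\LL\mathcal A^6v=[\p_t,\mathcal A^6]v$, whose $H^{1/2}$ norm is $O(\theta\|v\|_{H^{19/2}})$. The case $\sigma=19/2$ follows from the case $\sigma=1/2$ and Gronwall's inequality.
\end{proof}

\subsection{The high order energy}

\begin{proposition}\label{energy}
We have $\|u(t)\|_{H^{N_0}}\lesssim t^{C\epsilon}\|u(1)\|_{H^{N_0}}$.
\end{proposition}
\begin{proof}
Let $k=1333$, so that $N_0=3k/2+1/2$. We have $\p_t^ju=\F_j(u)$, where $\F_1=\F$ and $\F_{j+1}=\F_j'\F$. By the chain rule, $R(u):=\LL\p_t^ku$ is a linear combination of the terms
\[
\F^{(n)}(u)[\F_{k_1}(u),\dots,\F_{k_n}(u)],\qquad n\ge2,\quad k_i\ge1,\quad\textstyle\sum k_i=k .
\]
We claim that
\begin{equation}\label{claim}
\|R(u)\|_{H^{1/2}}\lesssim\theta\|u\|_{H^{N_0}},\qquad\|\F_k(u)-(-i\Lambda)^ku\|_{H^{1/2}}\lesssim\epsilon\|u\|_{H^{N_0}}.
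\end{equation}
The second bound gives $\|u\|_{H^{N_0}}\sim\|u\|_2+\|\p_t^ku\|_{H^{1/2}}$. The proposition then follows from the first bound, Proposition \ref{linest}, \eqref{N0} and Gronwall's inequality.

To prove \eqref{claim}, we use the inhomogeneous decomposition $u=\sum_{\lambda\ge1}u_\lambda$ and telescope:
\[
R(u)=\sum_\lambda\int_0^1R'(v)u_\lambda\,ds,\qquad v=u_{<\lambda}+su_\lambda .
\]
For fixed $\lambda$, put
\[
|g|_m=\sum_{\mu\ge1}\mu^3(1+\mu/\lambda)^m\|g_\mu\|_\infty,\qquad
\|g\|_{(m)}=\sum_{\mu\ge1}\mu^{1/4}(1+\mu/\lambda)^m\|g_\mu\|_2 .
\]
By (N1), $\lambda^{-3/2}\F$ is analytic from a small ball of $|\cdot|_{m+2}$ to $|\cdot|_m$, uniformly in $\lambda$. Its differentials obey the same bounds when one argument is measured in $\|\cdot\|_{(m+2)}$ and the output in $\|\cdot\|_{(m)}$. By composition, the same holds for $\lambda^{-3j/2}\F_j$, with $m+2j$ in place of $m+2$.

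For each fixed $m$ we have $|v|_m\lesssim\epsilon$, and $|\F(v)|_m\lesssim\theta$ by (N2). Since $\F_j=\F_{j-1}'\F$, it follows that
\[
|\F_j(v)|_m\lesssim\lambda^{3(j-1)/2}\theta .
\]
In each term of $R'(v)u_\lambda$, at least one factor $\F_{k_i}(v)$ is not differentiated. Using the last bound on that factor, we get
\[
\|R'(v)u_\lambda\|_{(1)}\lesssim\theta\lambda^{3k/2}\lambda^{1/4}\|u_\lambda\|_2 .
\]
Therefore
\[
\mu^{1/2}\|P_\mu R'(v)u_\lambda\|_2\lesssim\theta\,\frac{(\mu/\lambda)^{1/4}}{1+\mu/\lambda}\,\lambda^{N_0}\|u_\lambda\|_2,
\]
and Schur's test gives the first bound in \eqref{claim}. The second is proved in the same way, because the differential of $\F_k-(-i\Lambda)^k$ vanishes at $0$.
\end{proof}

\section{The set-up of the weighted norm estimates}\label{s4}
We fix absolute constants $1\gg\gamma\gg\gamma_1\gg\beta>0$, in this order. Put
\[
K=t^\beta,\qquad\epsilon=C_0\epsilon_0,\qquad\varpi=r+\sqrt t,
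\]
where $C_0$ is large and $\epsilon\ll\min\{\beta,\delta\}$. The bootstrap assumption is that, on $[1,T_*]$,
\begin{equation}\label{boot}
\|u\|_{H^{N_0}}+\|x\cdot\nabla f\|_{H^{19/2}}+\|\Omega^2u\|_2\le\epsilon K .
\end{equation}
Interpolation gives $\|\Omega u\|_{H^{1000}}\lesssim\epsilon K$, and hence $\|u_\lambda\|_*\lesssim\epsilon K\jb\lambda^{-19/2}$. Bernstein's inequality and Lemma \ref{KS} now give
\begin{align}
\|u_\lambda\|_\infty&\lesssim\epsilon K\min\{\lambda\jb\lambda^{-2000},\,(t\lambda)^{-1}\jb\lambda^{-9}\},\label{p1}\\
|u_\lambda(x)|&\lesssim\epsilon K\big(r(r+\ell)\big)^{-1/2}\jb\lambda^{-500}\quad\text{if }r\ge1/\lambda,\label{p2}\\
|u_\lambda(x)|&\lesssim\epsilon K\big(r(r+\ell)\big)^{-1/2}\big(\lambda(r+\ell)\big)^{-1/4}\quad\text{if }r\ge1/\lambda,\ x\notin\mathcal C_\lambda .\label{p3}
\end{align}

\begin{lemma}\label{conseq}
Under \eqref{boot}, we have
\begin{equation}\label{p4}
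\sum_\lambda\jb\lambda^{400}|u_\lambda(x)|\lesssim\frac{\epsilon K}{\varpi},\qquad
\sum_\lambda\lambda^2\jb\lambda^{70}\|\varpi^{-7/4}u_\lambda\|_2\lesssim\epsilon Kt^{-7/4}.
\end{equation}
Consequently,
\begin{equation}\label{p5}
\|\varpi^{-3/4}\N\|_{H^{60}}\lesssim\epsilon^2K^2t^{-7/4},\qquad
\|\N_{\ge3}\|_{H^{60}}\lesssim\epsilon^3t^{-7/4},\qquad
\|\N_{\ge4}\|_{H^{60}}\lesssim\epsilon^4t^{-9/4},
\end{equation}
and the same bounds hold for all terms of the same types. Finally,
\begin{equation}\label{p6}
\|P_{\le t^{-3/4}}(h(t)-h_0)\|_\infty\lesssim\epsilon Kt^{-5/4},\qquad|P_\nu h_0(x)|\lesssim\epsilon_0\nu\jb{\nu r}^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Consider the first sum in \eqref{p4}. For $\lambda\le1$, use \eqref{p1} if $\lambda\le1/\varpi$ or $\ell\gtrsim r$, and \eqref{p3} otherwise. The resulting series are geometric. For $\lambda\ge1$, the quantity $r|u_\lambda|$ is controlled by \eqref{p1} and \eqref{p2}, and $\sqrt t|u_\lambda|$ by the geometric mean of the two bounds in \eqref{p1}.

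In the second sum, use $\varpi\gtrsim t\min\{\lambda,1\}$ on the cone. Off the cone, use $\varpi\ge\sqrt t$. There \eqref{off} and the $H^{N_0}$ bound give
\[
\sum_\lambda\lambda^2\jb\lambda^{70}\|u_\lambda\|_{L^2(\R^2\setminus\mathcal C_\lambda)}\lesssim\epsilon Kt^{-9/10}.
\]
The bounds \eqref{p5} follow from (N2) and \eqref{p4}, with the factor $\nabla^2u$ placed in the weighted $L^2$ space.

By Lemma \ref{DN}, $\p_th$ is $G_0\psi$ plus the divergence of a function whose $L^2$ norm is $O(\epsilon^2K^3/t)$. For $\nu=t^{-3/4}$ this gives $\|P_{\le\nu}(h(t)-h_0)\|_2\lesssim\epsilon Kt^{-1/2}$, and Bernstein's inequality proves the first bound in \eqref{p6}. The second follows from
\begin{equation}\label{d2}
\|\jb{\nu x}^2P_\nu u(1)\|_2\lesssim\epsilon_0,
\end{equation}
which is a consequence of \eqref{data}.
\end{proof}

\section{The dispersion estimate}\label{s5}
This section uses only \eqref{data} and \eqref{boot}. We call $\lambda$ a \emph{middle} frequency at time $t$ if $t^{-\gamma_1}\le\lambda\le t^{\gamma_1}$. The notation $A\lessapprox B$ means $A\lesssim t^{C\gamma_1}B$ for an absolute constant $C$. It absorbs logarithms and fixed powers of $K$ and of middle frequencies. In such bounds we omit the factor $\epsilon$ that every term carries.

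\subsection{The Fourier transform of the profile}

\begin{lemma}\label{zone}
Let $F=e^{i\Theta}\hat f$. If $\lambda$ is a middle frequency and $t\le t'\le2t$, then
\[
\sup_{|\xi|\sim\lambda}|F(t',\xi)-F(t,\xi)|\lesssim\epsilon t^{-1/50}.
\]
\end{lemma}
\begin{proof}
Let $g$ have frequency $\sim\lambda$, with $\|\jb x^2g\|_2\le1$. We show that
\begin{equation}\label{ode}
|\jb{\p_tf+i\p_t\Theta(t,D)f,\,g}|\lessapprox t^{-5/4}.
\end{equation}
The function $\Psi=e^{-it\Lambda}g$ satisfies $\|\Psi\|_\infty\lessapprox t^{-1}$ and $\|J\Psi\|_2\lesssim1$. By \eqref{p5}, only $\jb{\N_2,\Psi}$ has to be considered. Split $u=u^{lo}+u^{hi}$ at the frequency $t^{-3/4}$.

For two inputs $u^{hi}$, integrate by parts once along $\nabla_{\xi_1,\xi_2}\Phi$, using Lemma \ref{phase}(iii). This gains $t^{-1}$. If the derivative falls on an input, use $\|Ju^{hi}\|_2\lessapprox t^{3/4}$ and put $\Psi$ in $L^\infty$. Otherwise put an input of frequency $\gtrsim\lambda$ in $L^\infty$. Frequencies $\mu\gg\lambda$ occur only in pairs, so the powers of $\mu$ lost by the symbol are absorbed by the $H^{N_0}$ norm. The total is $\lessapprox t^{-5/4}$.

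Since $\|\nabla u^{lo}\|_\infty\lessapprox t^{-3/2}$, formula \eqref{quad} reduces the remaining terms to
\[
-ih^{lo}c(D)u+ih^{lo}c(D)\bar u .
\]
In the second term, an integration by parts in the frequency of $\bar u$ gives the bound $t^{-1}\|h^{lo}\|_\infty\lessapprox t^{-7/4}$. The first term contributes to $\p_t\hat f$ the quantity
\[
\frac{-i}{4\pi^2}\int\widehat{h^{lo}}(\xi_2)\,e^{it(\Lambda(\xi)-\Lambda(\xi-\xi_2))}(c\hat f)(\xi-\xi_2)\,d\xi_2 .
\]
Here $t|\xi_2|^2+|\xi_2|\lesssim t^{-1/2}$ and $\|\widehat{h^{lo}}\|_1\lessapprox t^{-3/4}$. So this equals $-ic(\xi)h^{lo}(t,t\nabla\Lambda(\xi))\hat f(\xi)$, up to an error $\lessapprox t^{-5/4}$ in $L^2(|\xi|\sim\lambda)$. By \eqref{p6} we may replace $h^{lo}$ by $h_0$. This proves \eqref{ode}.

By \eqref{data}, $\|r^j\nabla^jh_0\|_2\lesssim\epsilon_0$ for $j\le2$. Hence $e^{i\Theta}$ has norm $\lessapprox1$ in the algebra $H^2(|\xi|\sim\lambda)$. Let $Y$ be $F(t')-F(t)$, smoothly cut off to $|\xi|\sim\lambda$. Then \eqref{ode} gives $\|Y\|_{H^{-2}}\lessapprox t^{-1/4}$. On the other hand, \eqref{boot} and \eqref{sob} give $\|Y\|_{H^1}+\|\Omega^2Y\|_2\lessapprox1$. Therefore $\|Y\|_2\lessapprox t^{-1/12}$, and \eqref{sob} yields $\|Y\|_\infty\lessapprox t^{-1/48}$.
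\end{proof}

Until the time $\max\{\lambda,1/\lambda\}^{1/\gamma_1}$, we use $\|\hat f_\lambda\|_\infty\lesssim\epsilon K\lambda^{-1}\jb\lambda^{-500}$, which follows from \eqref{sob}. After that time we sum Lemma \ref{zone} over dyadic intervals. Since $\Theta$ is real and $\beta\ll\gamma_1\ll1$, we obtain
\begin{equation}\label{fhat}
\|\hat f_\lambda(t)\|_\infty\lesssim\epsilon\lambda^{-21/20}\jb\lambda^{-400}\qquad\text{for all }\lambda,\ t .
\end{equation}

\subsection{The interior region}

\begin{lemma}\label{interior}
If $\lambda$ is a middle frequency at time $T$, then
\[
\|u_\lambda(T)\|_{L^2(r\le T^{1-\gamma}/2)}\lesssim\epsilon T^{-1-\gamma/4}.
\]
\end{lemma}
\begin{proof}
We may assume that $T$ is large. In this proof $\lessapprox$ refers to $T$, and errors of size $T^{-10}$ are ignored. Put
\[
\eta=T^{-\gamma},\qquad\rho=\eta T,\qquad\tau_0=\eta^{2/3}T,\qquad\tau=T-s .
\]
The operator
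\[
\Pi(s)=e^{i\tau\Lambda}\tilde P_\lambda\,\chi(x/\rho)\,\tilde P_\lambda e^{-i\tau\Lambda}
\]
selects the waves that will lie in the ball at time $T$. It commutes with $\p_s+i\Lambda$. It suffices to prove that $\|\Pi u(T)\|_2\lessapprox\eta^{1/3}T^{-1}$.

Since $\tau\ll\rho^2$, the symbol of $\Pi$ is concentrated where $|\xi|\sim\lambda$ and $|x+\tau\nabla\Lambda(\xi)|\le3\rho$. Each $\xi$ derivative of the symbol costs $\lessapprox1+\tau/\rho$. So the kernel of $\Pi$ is $\lessapprox$ an approximate identity of width $1+\tau/\rho$.

For a real function $b$, let $\V=\frac12(b\,c(D)+c(D)\,b)$. This operator is symmetric, so
\begin{gather}
\frac d{ds}\|\Pi v\|_2\le\|\Pi(\p_s+i\Lambda+i\V)v\|_2+\|[\V,\Pi]v\|_2,\label{en}\\
\|[\V,\Pi]\|_{L^2\to L^2}\lessapprox(1+\tau/\rho)\|\nabla b\|_\infty+\rho^{-1}\|b\|_\infty .\label{com}
\end{gather}

\emph{Step 1: the times $\tau\le\tau_0$.} Here $\Pi$ lives in $r\lessapprox\tau_0$. By \eqref{off}, the frequencies $\gtrsim\lambda$ of $u$ have $H^9$ norm $\lessapprox T^{-1}$ in this region. Take
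\[
b=P_{\le\lambda/100}h,\qquad v=u-b\,\frac c{2\Lambda}(D)\bar u .
\]
By \eqref{quad}, the terms $b\,c(D)u$ and $b\,c(D)\bar u$ cancel in $(\p_s+i\Lambda+i\V)v$.

Every remaining quadratic or cubic term that is seen by $\Pi$ has an input of frequency $\gtrsim\lambda$. It also has either a factor $\nabla u$ or two further factors $u$, and these are $\lessapprox T^{-1}$ in $L^\infty$ by \eqref{p1}. The higher order terms are controlled by \eqref{p5}. So the first term on the right of \eqref{en} is $\lessapprox T^{-2}$. By \eqref{com}, the second is $\lessapprox(\tau_0/\rho)T^{-2}$. Also $\|\Pi(v-u)\|_2\lessapprox T^{-3/2}$. As $\tau_0^2/\rho=\eta^{1/3}T$, we obtain
\[
\|\Pi u(T)\|_2-\|\Pi u(T-\tau_0)\|_2\lessapprox\eta^{1/3}T^{-1}.
\]

\emph{Step 2: normal forms for $\tau\ge\tau_0$.} Now $\Pi$ lives in $r\ge\rho$. At $s=1$, \eqref{d2} gives $\|\Pi u\|_2\lessapprox\rho^{-2}$. Call a term \emph{harmless} if it contributes $\lessapprox\eta T^{-1}$ to the time integral of \eqref{en}.

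The constants $C,C_1$ below are absolute, and $\gamma$ is chosen after them. In particular, terms of size $\eta^{-C}T^{-2-1/16}$ are harmless. The multipliers used below have kernels of width much less than $\rho$, so we may restrict their inputs to $r\ge\rho/2$. There, by \eqref{p4}, an $n$-linear term has $L^2$ norm $O(\eta^{-C}T^{1-n})$. Thus all terms of order at least four are harmless.

First consider the quadratic terms with inputs of frequency $\mu\gtrsim1/\eta$. At fixed $\xi$ we have $|\nabla_{\xi_1}\Phi|\gtrsim\lambda\mu^{-1/2}$. One integration by parts, followed by \eqref{p4}, bounds these terms by $s^{-1}\rho^{-1}\mu^{-300}$. They are harmless, so we truncate the quadratic inputs at the frequency $1/\eta$.

Take $b=P_{\le T^{-3/4}}h$. Let $\B_2$ be the quadratic multiplier with the truncated symbol $iq(1-\chi(\Phi/\eta^7))/\Phi$. Up to harmless terms,
\[
(\p_s+i\Lambda+i\V)(u+\B_2)=T_{q\chi(\Phi/\eta^7)}(u,u)+i\V u+\mathcal T .
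\]
Here $\mathcal T$ is cubic in $u$ and $b$, and it includes $i\V\B_2$. By \eqref{p4}, the part of $\mathcal T$ with an input of frequency above $\eta^{-C_1}$ is harmless, if $C_1$ is large. Discard that part. In the same way as above, let $\B_3$ remove the part of $\mathcal T$ where the cubic phase is at least $\eta^7$ in absolute value. We apply \eqref{en} to $v=u+\B_2+\B_3$.

At the end points $s=1$ and $s=T-\tau_0$, the input of $\B_2$ of frequency $\gtrsim\lambda$ is off its cone on the support of $\Pi$. So $\|\Pi(v-u)\|_2\lesssim\eta^{-C}T^{-2}$ at both times.

\emph{Step 3: the resonant terms.} Let $R=\eta^{4C_1+10}T$. Split the truncated inputs as $u^{lo}+u^n+u^r$, as follows.
\begin{itemize}
\item $u^{lo}$ contains the frequencies below $T^{-3/4}$.
\item $u^n$ contains the frequencies in $[\eta^3,\eta^{-C_1}]$, with the profile cut off to $r\lesssim R$.
\item $u^r$ is the rest.
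\end{itemize}
The part of $u^r$ with frequencies $\gtrsim\eta^3$ has $L^2$ norm $O(\eta^{-C}T^{-1})$. Applying \eqref{ang} to this part and \eqref{p3} to the other part, we get
\begin{equation}\label{rest}
|u^r|\lesssim\eta^{-C}T^{-17/16}\qquad\text{on }r\ge\rho/2 .
\end{equation}

Suppose that the $j$-th input of a multiplier is $u^n$, and apply $\Pi$. By repeated integration by parts in $\xi_j$, only the region
\begin{equation}\label{stat}
|\tau\nabla\Lambda(\xi)+s\nabla\Lambda(\zeta_j)|\lesssim\rho
\end{equation}
contributes. Since $\tau|\nabla\Lambda(\xi)|\gg\rho$, the angle between $\xi$ and $\zeta_j$ exceeds $2\pi/3$ in this region. If the $k$-th input is also $u^n$, integration by parts along $\nabla_{\xi_j}-\nabla_{\xi_k}$ restricts us further to
\begin{equation}\label{stat2}
s|\nabla\Lambda(\zeta_j)-\nabla\Lambda(\zeta_k)|\lesssim R .
\end{equation}

\emph{The commutator.} By \eqref{stat}, $u^n$ contributes neither to $\V u$ under $\Pi$ nor to $[\V,\Pi]u$. By \eqref{com}, the norm of $[\V,\Pi]$ is $O(\eta^{-C}T^{-3/2})$. Hence $[\V,\Pi]v$ is harmless.

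\emph{The quadratic terms.} In the resonant quadratic term we have $|\Phi|\le2\eta^7$. If one input is $u^n$, then \eqref{stat} and Lemma \ref{phase}(ii) give $|\Phi|\gtrsim\eta^6$, which is impossible. So the input of frequency $\gtrsim\lambda$ is $u^r$, and has $L^2$ norm $O(\eta^{-C}T^{-1})$. If the other input is $u^r$, the term is harmless by \eqref{rest}. If the other input is $u^{lo}$, the first input must have the sign $+$. By \eqref{quad}, the term then cancels $i\V u$, up to a harmless error with a factor $\nabla u^{lo}$.

\emph{The cubic terms.} Those with an input $u^r$ are harmless by \eqref{rest}. In the others, at least one input is $u^n$, and \eqref{stat} gives $s\ge\eta^{C_1+1}T$. By \eqref{stat2}, the frequencies $\zeta_j$ of all the inputs $u^n$ lie within $O(\eta^{C_1+9})$ of one of them, which we call $\zeta$. Let $p$ be the sum of their signs. Then $\xi=p\zeta+O(\eta^{C_1+9})$, and the cubic phase equals
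\[
\Lambda(\xi)-p\Lambda(\zeta)+O(\eta^9).
\]
Since $\xi$ and $\zeta$ make an angle larger than $2\pi/3$, we have $p\le-1$. So the phase is at least $\Lambda(\xi)/2\gg\eta^7$, and this region has been removed by $\B_3$.

We conclude that $\|\Pi u(T-\tau_0)\|_2\lessapprox\eta T^{-1}$. Together with Step 1, this proves the lemma.
\end{proof}

\subsection{The sharp decay rate}

\begin{proposition}\label{decay}
The bounds \eqref{dec} hold, and
\begin{equation}\label{sharp}
\|u_\lambda(t)\|_\infty\lesssim\epsilon t^{-1}\lambda^{-21/20}\jb\lambda^{-7}.
\end{equation}
\end{proposition}
\begin{proof}
If $\lambda$ is not a middle frequency, then $K\le\max\{\lambda,1/\lambda\}^{1/20}$, and \eqref{sharp} follows from \eqref{p1}.

Let $\lambda$ be a middle frequency. For $r\le t^{1-\gamma}/4$, Lemma \ref{interior} and Sobolev's inequality give $|u_\lambda|\lessapprox t^{-1-\gamma/4}$. For larger $r$, write
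\[
f_\lambda=f'+f'',\qquad f'=\tilde P_\lambda\big(\chi(x/t^{1/10})f_\lambda\big).
\]
The $C^4$ norm of $\widehat{f'}$ is $\lessapprox t^{2/5}$. So stationary phase gives
\[
|e^{-it\Lambda}f'|\lesssim t^{-1}\jb\lambda^{1/2}\|\hat f_\lambda\|_\infty+\epsilon t^{-3/2}.
\]
Since $\|f''\|_2\lessapprox t^{-1/10}$, \eqref{ang} gives $|e^{-it\Lambda}f''|\lessapprox t^{-1+\gamma/2-1/40}$. By \eqref{fhat}, we obtain \eqref{sharp} with $\jb\lambda^{-300}$ in place of $\jb\lambda^{-7}$.

The first part of \eqref{dec} follows from \eqref{p1} and \eqref{p4}. In $\D$, only the frequencies $\lambda\ge t^{\gamma_1}$ remain to be estimated. For $\lambda\ge t^{1/1800}$, use the first bound in \eqref{p1}. For the other frequencies, let $t\sim T$ and $R=T^{2/3}$. On the cone, use \eqref{p2}. Off the cone and for $r\ge R$, \eqref{p3} gives $|u_\lambda|\lesssim\epsilon KT^{-13/12}$.

Finally, let $v=\chi(x/R)u_\lambda$. By \eqref{off} and \eqref{p5},
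\[
\|v\|_{H^1}\lesssim\epsilon KT^{-1},\qquad\|(\p_t+i\Lambda)v\|_{H^1}\lesssim\epsilon K^2T^{-5/4}.
\]
Apply the Strichartz estimate in \eqref{lin} on intervals of length $T^{1/4}$, and sum over the intervals. We get
\[
\Big(\frac1T\int_{t\sim T}\|v\|_\infty^4\,dt\Big)^{1/4}\lesssim\epsilon K^2T^{-17/16}.
\]
Since $101.1/1800<1/16$, these gains pay for the factor $\lambda^{101.1}$ in $\D$.
\end{proof}

\section{The improved estimate of the weighted norms}\label{s6}
The results of Section \ref{s3} now apply to smooth solutions satisfying \eqref{boot}. In particular, $\|u\|_{H^{N_0}}\lesssim\epsilon_0K^{1/10}$. Call a term \emph{good} if its norm is $O(\epsilon^2\D^2K/t)$. By Proposition \ref{linest} and \eqref{dec}, a good source contributes $O(\epsilon^2K)$ to a solution of the linearized equation.

\subsection{The dilation}

\begin{proposition}\label{dil}
We have $\|x\cdot\nabla f\|_{H^{19/2}}\lesssim(\epsilon_0+\epsilon^2)K$.
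\end{proposition}

We first deal with the cubic terms.

\begin{lemma}\label{cubic}
A term of type $\nabla u\cdot\nabla^2u\cdot u^n$ with $n\ge1$, even with $50$ additional derivatives, has $L^2$ norm $O(\epsilon^3\D^2Kt^{-2})$.
\end{lemma}
\begin{proof}
Let $\nu$ be the frequency of the factor $\nabla u$. The frequencies $\nu\ge K^{-4}$ and $\nu\le t^{-1/2}$ contribute $O(\theta K^{1/2})$ to its $W^{50,\infty}$ norm, by the definition of $\D$ and by Bernstein's inequality. For these, put $\nabla^2u$ in $L^\infty$ and one factor $u$ in $L^2$.

For $t^{-1/2}<\nu<K^{-4}$, the bounds \eqref{p1} and \eqref{p4} give $\|\varpi^{3/4}\nabla u_\nu\|_\infty\lesssim\epsilon K\nu^{3/4}t^{-1/4}$. Combining this with both bounds in \eqref{p4}, we get $\epsilon^3K^3\nu^{3/4}t^{-2}$. The sum over $\nu$ is $O(\epsilon^3t^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dil}]
In this proof, good terms are measured in $H^{19/2}$.

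\emph{Step 1: the vector field.} Let $Z=\p_tu$, so that $\LL Z=0$. Define
\[
W_0=x\cdot\nabla u+t\mathcal KZ,\qquad\mathcal K=\kappa(D)+h\,\kappa_1(D),\qquad\kappa_1=c\kappa'/\Lambda' .
\]
The symbol $\kappa_1$ is a Schwartz function that vanishes to second order at $0$. Since $[\Lambda,x\cdot\nabla]=\kappa\Lambda$, the linear terms cancel in $\LL W_0$, and
\[
\LL W_0=\tilde\N+\kappa(D)\N+h\,\kappa_1(D)Z+t[\LL,\mathcal K]Z .
\]
The first three terms are good by (N2).

The commutator $[\LL,\mathcal K]$ vanishes when $u$ is a constant. So by (N3), its parts of degree one and two in $u$ contain a factor $\nabla u$. By Lemma \ref{cubic} and \eqref{p5}, all terms of $t[\LL,\mathcal K]Z$ of order at least three are good. The quadratic term is $tT_m(u,u)$, with the symmetric symbol
\[
m=-iq\sum_{j=1}^2\iota_j\big(\kappa(\xi)-\kappa(\xi_j)\big)\Lambda(\xi_j)
+\frac\Phi4\sum_{j:\,\iota_j=+}\frac{(\kappa_1\Lambda)(\xi_j)}{\tilde\Lambda(\xi_{3-j})}.
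\]
This symbol is smooth and vanishes to order six at the origin. It vanishes when $\xi_2=0$. It also vanishes when $\xi=0$, if $\iota_1=-\iota_2$. If $\iota_1=+$, its linear part in $\xi_2$ is
\[
\tfrac14\Lambda(\xi_1)\,(\kappa_1\nabla\Lambda-c\nabla\kappa)(\xi_1)\cdot\xi_2=0,
\]
by the choice of $\kappa_1$.

\emph{Step 2: normal form and null form.} Decompose into blocks $|\xi_1|\sim\mu$, $|\xi_2|\sim\nu\le\mu$. In a \emph{high-low} block, where $\nu\ll\mu$, put $\zeta=\xi_2$. In a \emph{high-high} block, where $\nu\sim\mu$, put $\zeta=\xi$ and localize $|\zeta|$ dyadically as well. Let
\[
Y=\xi_1^\perp\cdot(\nabla_{\xi_1}-\nabla_{\xi_2}),\qquad\Xi=Y\Phi=\pm\frac{\Lambda'(|\xi_2|)}{|\xi_2|}\,\xi_1\wedge\xi_2 .
\]
We write $m=a\Phi+b\,\Xi$ on each block, as follows.

If $\nu\ll\mu$ and $\iota_1=-$, or if $|\xi|\ll\mu$ and $\iota_1=\iota_2$, then $|\Phi|\sim\Lambda(\mu)$. In these cases take $a=m/\Phi$ and $b=0$. In all other cases take
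\[
(a,b)=\frac{m\,(\Phi,\Xi)}{\Phi^2+\Xi^2}.
\]
There $\Phi$ and $\Xi$ are $O(|\zeta|\mu)$, and $|\Phi|+|\Xi|\gtrsim|\zeta|\mu\jb\mu^{-1/2}$ by Lemma \ref{phase}(i). Also, by Step 1, $m=O(\nu^2\mu^4)$ in high-low blocks and $m=O(|\xi|\mu^5)$ in high-high blocks. So in every case, in the variables $(\xi_1,\zeta)$,
\begin{equation}\label{ab}
\big|(\mu\p_{\xi_1})^j(|\zeta|\p_\zeta)^k(a,b)\big|\lesssim\nu\mu^3\jb\mu^{25},\qquad|j|+|k|\le10 .
\end{equation}

We will also use the following remark. Expand a symbol in Fourier series in $\xi_1$ at the scale $\mu$. The coefficients are bounded functions of $\zeta$, and so they are bounded multipliers on $L^2$. Thus the sum over dyadic $|\zeta|$ costs nothing in two cases: in $L^\infty\times L^2$ estimates for high-low blocks, and in all estimates with values in $L^2$ for high-high blocks.

Let $\B=\sum T_a(u,u)$, summed over the blocks, and put $W=W_0+it\B$. Up to good terms,
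\[
\LL W=t\sum T_{b\Xi}(u,u)+i\B+it\sum\big(T_a(\N,u)+T_a(u,\N)\big)-it\N'(u)\B .
\]

\emph{Step 3: the null form.} Use $t\,\Xi\,e^{it\Phi}=-iYe^{it\Phi}$ and integrate by parts. We get three terms,
\[
T_b(\Omega u,u),\qquad T_{b\xi_1^\perp}(u,Ju),\qquad T_{Yb}(u,u).
\]
The operator $J$ falls only on the input of lower frequency, and $\||D|Ju\|_2\lesssim\epsilon K$. The symbols $b\xi_1^\perp/|\xi_2|$ and $Yb$ are $O(\mu^4\jb\mu^{25})$. Putting $u_\mu$ in $L^\infty$ and using the remark, we see that the last two terms are good.

For the first term, integration by parts on circles gives
\begin{equation}\label{GN}
\|\Omega g\|_{L^4(\mathbb S^1)}^2\lesssim\|g\|_{L^\infty(\mathbb S^1)}\|\Omega^2g\|_{L^2(\mathbb S^1)}.
\end{equation}
Hence
\begin{equation}\label{L4}
\|u_\lambda\|_4^2+\|\Omega u_\lambda\|_4^2\lesssim\theta\,\epsilon K\,\lambda^{-11/10}\jb\lambda^{-100}.
\end{equation}
By \eqref{ab} and the $L^4\times L^4$ estimate, the first term is good. So is $\B$.

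\emph{Step 4: the cubic terms.} By \eqref{ab}, a high-low block of $\B$ acts like $\nabla u_\nu\cdot\nabla^3u_\mu$, with a kernel of width $1/\nu$. The proof of Lemma \ref{cubic} uses weights only when $\nu>t^{-1/2}$, and in that range $\varpi$ varies slowly at the scale $1/\nu$. So that proof applies to the high-low blocks of $T_a(\N,u)$ and of $\N'(u)\B$.

In $T_a(u,\N)$, and in the high-high blocks of $T_a(\N,u)$, we put $u$ in $L^\infty$ and use \eqref{N0}. Finally, the sum of the high-high blocks of $\B$ is $O(\theta^2K^{1/2})$ in $W^{15,\infty}$. Here Bernstein's inequality handles $|\xi|\le1/t$, and the other output frequencies cost a logarithm. This bounds the rest of $\N'(u)\B$, with $u$ placed in $H^{15}$.

Thus $\LL W$ is good, and $\|W\|_{H^{19/2}}\lesssim(\epsilon_0+\epsilon^2)K$.

\emph{Step 5: return to the profile.} We have
\[
W-e^{-it\Lambda}(x\cdot\nabla f)=t\big(\kappa(D)\N+h\,\kappa_1(D)Z+i\B\big).
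\]
By \eqref{sharp} and the $H^{N_0}$ bound,
\[
\|u_\lambda\|_4^2\lesssim\epsilon^2K^{1/10}t^{-1}\lambda^{-21/20}\jb\lambda^{-2000}.
\]
This bounds $t\B$ and $tQ(\nabla u,\nabla u)$ by $\epsilon^2K$ in $H^{10}$. The terms $t\,h\,c(D)\psi$ and $t\,h\,\kappa_1(D)Z$ obey the same bound by \eqref{sharp}, because $c$ and $\kappa_1$ are Schwartz functions that vanish to second order at $0$. The higher order terms are controlled by \eqref{p5}.
\end{proof}

\subsection{The rotation}

\begin{proposition}\label{rot}
We have $\|\Omega^2u\|_2\lesssim(\epsilon_0+\epsilon^2)K$.
\end{proposition}
\begin{proof}
By rotation invariance, $\LL\Omega^2u=\N''(u)[\Omega u,\Omega u]$. We show that this source is good in $L^2$. By \eqref{L4}, and by \eqref{GN} with \eqref{p1} and \eqref{p4},
\[
\|\nabla\Omega u\|_{W^{10,4}}^2\lesssim\theta\epsilon K,\qquad\|\Omega u\|_{W^{10,4}}^2\lesssim\epsilon^2K^2t^{-1/2}.
\]
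Together with (N2) and $\|u\|_{W^{10,\infty}}\lesssim\epsilon Kt^{-1/2}$, these bounds handle $Q$ and all terms of order at least three. By \eqref{quad}, it remains to estimate
\[
\sum_\mu\Omega h\cdot\Omega v_\mu,\qquad v_\mu=c(D)\psi_\mu .
\]
Since $c$ decays exponentially, we may assume that $\mu\le t^{\gamma_1}$.

We need two bounds on the height:
\begin{equation}\label{hb}
|h|\lesssim\epsilon(t^{-1}+tr^{-2}),\qquad\|\Omega h\|_\infty\lesssim\epsilon K^2t^{-1/2}.
\end{equation}
For $r\le t/K$, the first follows from \eqref{p4}. For $r\ge t/K$, use \eqref{p6} for the frequencies below $t^{-3/4}$. For the higher frequencies use \eqref{p3} off the cone, and \eqref{sharp} for the boundedly many frequencies whose cone contains $x$. For the second bound, use
\[
\|\Omega h_\nu\|_\infty^2\lesssim\|h_\nu\|_\infty\|\Omega^2h_\nu\|_\infty\lesssim\epsilon K\nu\|h_\nu\|_\infty,
\]
and sum with the help of \eqref{p1}.

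On a radial set $A$, \eqref{GN} gives
\begin{equation}\label{A1}
\|\Omega h\,\Omega v_\mu\|_{L^2(A)}\lesssim\epsilon K\mu\jb\mu^{-10}\,\|h\|_{L^\infty(A)}^{1/2}\|v_\mu\|_{L^\infty(A)}^{1/2}.
\end{equation}
Integration by parts on circles and \eqref{hb} also give
\begin{equation}\label{A2}
\|\Omega h\,\Omega v_\mu\|_{L^2(A)}\lesssim\epsilon^{3/2}K^3t^{-1/2}\mu\,\|v_\mu\|_{L^2(A)}^{1/2}.
\end{equation}
There are four cases.

\emph{On the cone $\mathcal C_\mu$.} Here $|h|\lesssim\epsilon t^{-1}(1+\mu^{-2})$ by \eqref{hb}. So \eqref{A1} and \eqref{sharp} give $\epsilon^2Kt^{-1}\mu^{19/40}\jb\mu^{-5}$, which is summable in $\mu$.

\emph{Off the cone, with $\mu\le t^{-\gamma_1}$.} Here $\|v_\mu\|_{L^2(A)}\lesssim\epsilon K/t$ by \eqref{off}. So \eqref{A2} gives $\epsilon^2K^4\mu/t$, and the sum over $\mu$ is good.

\emph{Off the cone, with $\mu$ a middle frequency and $r\le t^{1-\gamma}/4$.} By \eqref{A2} and Lemma \ref{interior}, the term is $\lessapprox t^{-1-\gamma/8}$.

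\emph{Off the cone, with $\mu$ a middle frequency and $r\ge t^{1-\gamma}/4$.} By \eqref{A1}, \eqref{p3} and \eqref{p4}, the term is $\lessapprox t^{-9/8+\gamma}$.

Thus the source is good, and Proposition \ref{linest} applies with $\sigma=0$.
\end{proof}

\section{Proof of the main results}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that the data are Schwartz functions. The solution is then smooth while \eqref{boot} holds. It also decays rapidly in $x$. To see this, let $\phi$ be a bounded smooth truncation of $\jb x^a$. By (N1) and interpolation,
\[
\|\phi\N\|_2\lesssim\|\phi^{1/2}u\|_{H^6}^2\lesssim\|\phi u\|_2\|u\|_{H^{12}},
\]
and the commutator $[\phi,\Lambda]$ gains one power of the weight. Gronwall's inequality and induction on $a$ give the claim. So all the computations above are justified, and the left side of \eqref{boot} is continuous in time.

By \eqref{data}, this left side is $O(\epsilon_0)$ at $t=1$. Under \eqref{boot}, Propositions \ref{decay}, \ref{energy}, \ref{dil} and \ref{rot} bound it by $C(\epsilon_0+\epsilon^2)K$, where $C$ does not depend on $C_0$. Choose $C_0$ large and then $\epsilon_0$ small. By continuity and the local theory, the solution is global, and \eqref{boot} holds for all time.

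General data are approximated by $\chi(x/n)P_{\le n}(h_0,\psi_0)$, which satisfy \eqref{data} uniformly in $n$, up to a constant. By compactness and local uniqueness, the corresponding solutions converge to the solution with data $(h_0,\psi_0)$. The limit satisfies \eqref{boot} and the bound of Proposition \ref{energy}. Section \ref{s5} therefore applies to it. Since $C\epsilon\le\delta$, Proposition \ref{energy} and \eqref{sharp} give \eqref{final}.

By Lemma \ref{zone}, $e^{i\Theta}\hat f$ converges locally uniformly on $\R^2\setminus\{0\}$. Undoing the time shift changes $f$ by a fixed unitary factor and $\Theta$ by $o(1)$. By \eqref{fhat} and dominated convergence, $e^{i\Theta(t,D)}f$ converges in $\dot H^s$, for $\alpha\le s\le100$, to a limit $f_\infty$.

If $\int_0^\infty h_0(r\omega)\,dr$ converges for almost every $\omega$, then $\Theta(t,\xi)$ converges for almost every $\xi$. So $f$ converges too. If $\widehat{h_0}$ is bounded near $0$, then \eqref{p6} gives $|P_\nu h_0|\lesssim\min\{\nu^2,\nu^{-1}r^{-2}\}$. Hence $|h_0|\lesssim r^{-4/3}$ for large $r$, and the integral converges.
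\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
We have $|\nabla^jh_0|\lesssim_j a\jb x^{-1-j}/\log(2+r^2)$ for every $j$, so \eqref{data} holds. The conserved energy is positive and is bounded by $C\|u\|_{\dot H^1}^2$. Hence $f_\infty\ne0$.

Let $I(t)=\int_0^th_0(r)\,dr$. Then $I(t)\to\infty$, while $I(vt)-I(t)\to0$ locally uniformly in $v>0$. Therefore, locally uniformly in $\xi\ne0$,
\[
\Theta(t,\xi)=p(\xi)I(t)+o(1),\qquad p=c/|\nabla\Lambda|>0 .
\]
If $\hat f(t)$ converged in $L^2_{\rm loc}(\R^2\setminus\{0\})$, so would $e^{-ipI(t)}\widehat{f_\infty}$. Compare times $t,t'\to\infty$ with $I(t')-I(t)=d$. We get $(e^{-ipd}-1)\widehat{f_\infty}=0$ for every $d>0$. This forces $f_\infty=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, On the water-wave equations with surface tension, Duke Math. J. 158 (2011), 413--499.
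\bibitem{AD} T. Alazard and J.-M. Delort, Sobolev estimates for two dimensional gravity water waves, Ast\'erisque 374 (2015).
\bibitem{DIPP} Y. Deng, A. Ionescu, B. Pausader and F. Pusateri, Global solutions of the gravity-capillary water-wave system in three dimensions, Acta Math. 219 (2017), 213--402.
\bibitem{Do} J. Dollard, Asymptotic convergence and the Coulomb interaction, J. Math. Phys. 5 (1964).
\bibitem{En} V. Enss, Asymptotic completeness for quantum mechanical potential scattering I, Comm. Math. Phys. 61 (1978).
\bibitem{GMS1} P. Germain, N. Masmoudi and J. Shatah, Global solutions for the gravity water waves equation in dimension 3, Ann. of Math. 175 (2012).
\bibitem{GMS2} P. Germain, N. Masmoudi and J. Shatah, Global existence for capillary water waves, Comm. Pure Appl. Math. 68 (2015).
\bibitem{GMS3} P. Germain, N. Masmoudi and J. Shatah, Global solutions for 2D quadratic Schr\"odinger equations, J. Math. Pures Appl. 97 (2012).
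\bibitem{HN} N. Hayashi and P. Naumkin, Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations, Amer. J. Math. 120 (1998).
\bibitem{HIT} J. Hunter, M. Ifrim and D. Tataru, Two dimensional water waves in holomorphic coordinates, Comm. Math. Phys. 346 (2016).
\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru, Rough global solutions for 3D gravity waves with nonlocalized data, arXiv:2611.36584.
\bibitem{IT} M. Ifrim and D. Tataru, Two dimensional water waves in holomorphic coordinates II: global solutions, Bull. Soc. Math. France 144 (2016).
\bibitem{KP} J. Kato and F. Pusateri, A new proof of long-range scattering for critical nonlinear Schr\"odinger equations, Differential Integral Equations 24 (2011).
\bibitem{La} D. Lannes, The Water Waves Problem, Math. Surveys Monogr. 188, AMS, 2013.
\bibitem{Liu} X. Liu, Almost global existence for quadratic Schr\"odinger equations in two dimensions, arXiv:2610.34237.
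\bibitem{Me} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, Rend. Circ. Mat. Palermo, Suppl. 1 (1981).
\bibitem{PN} T. de Poyferr\'e and Q.-H. Nguyen, A paradifferential reduction for the gravity-capillary waves system at low regularity and applications, Bull. Soc. Math. France 145 (2017).
\bibitem{PW} W. Pusz and S. Woronowicz, Functional calculus for sesquilinear forms and the purification map, Rep. Math. Phys. 8 (1975).
\bibitem{RT} F. Rousset and N. Tzvetkov, Transverse instability of the line solitary water-waves, Invent. Math. 184 (2011).
\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985).
\bibitem{W} X. Wang, Global regularity for the 3D finite depth capillary water waves, arXiv:1611.05472; Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 847--943.
\bibitem{W2} X. Wang, Global solution for the 3D gravity water waves system above a flat bottom, Adv. Math. 346 (2019).
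\bibitem{Wu} S. Wu, Global wellposedness of the 3-D full water wave problem, Invent. Math. 184 (2011).
\end{thebibliography}
\end{document}
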